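\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\adj}{adj}
\providecommand{\norm}[1]{\left\lVert#1\right\rVert}
\providecommand{\set}[1]{\left\{#1\right\}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Symmetries of the\\ Feinberg-Zee Random Hopping Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hagger \cite{Ha} found an infinite set $S$ of polynomials such that the periodic part of the spectrum of the Feinberg-Zee Random Hopping Matrix contains its own preimage under every $p \in S$. We derive both main theorems of that paper from one Schur complement, which is read off from the four corner entries of an adjugate matrix. The proof needs no symbol calculus and no analysis of matrix powers. It does not use periodicity either, and so it shows in addition that the whole spectrum has the same symmetries.
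\end{abstract}

\section{Introduction}

The Feinberg-Zee Random Hopping Matrix \cite{FeZee} is one of the simplest non-self-adjoint random operators. For $b \in \set{\pm 1}^{\Z}$ let $A^b$ be the bounded operator on $\ell^2(\Z)$ given by
\[(A^bx)_j = b_jx_{j-1} + x_{j+1} \quad (j \in \Z).\]
If the $b_j$ are i.i.d.\ and both signs have positive probability, then the spectrum $\spec(A^b)$ is almost surely equal to
\[\Sigma := \bigcup_{c \in \set{\pm 1}^{\Z}} \spec(A^c)\]
(see e.g.\ \cite[Lemma 2.3, Theorem 2.5]{ChaChoLi2}). Restricting the union to periodic sequences $c$ gives a subset $\pi_\infty$, the periodic part of $\Sigma$.

Chandler-Wilde, Chonchaiya and Lindner \cite{ChaChoLi} proved that $\Sigma$ contains the unit disk $\D$. Chandler-Wilde and Davies \cite{ChaDa} then showed that $\Sigma$ and $\pi_\infty$ are closed under taking square roots, and deduced that $\D \subset \clos(\pi_\infty)$. In \cite{Ha}, Hagger replaced $\lambda^2$ by an infinite set $S$ of polynomials (Definition \ref{defS} below). Given $p \in S$ of degree $m$ and a sequence $b$, he constructed a sequence $c$ and proved two theorems. The first, \cite[Theorem 7]{Ha}, states that
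\begin{equation} \label{eqA}
p(A^c) \cong B \oplus A^b \quad \text{on} \quad \ell^2(\Z \setminus m\Z) \oplus \ell^2(m\Z)
\end{equation}
for some bounded operator $B$. The second, \cite[Theorem 10]{Ha}, states that
\begin{equation} \label{eqB}
\spec(A^c) = p^{-1}(\spec(A^b))
\end{equation}
if $b$ is periodic. It follows that $p^{-1}(\pi_\infty) \subset \pi_\infty$. Chandler-Wilde and Hagger \cite{ChaHa} later described $S$ explicitly and used these theorems to study the interior of $\clos(\pi_\infty)$ and the filled Julia sets it contains.

The proof of \eqref{eqA} in \cite{Ha} evaluates $p$ on two periodic operators by means of their symbols. It then follows the entries of the powers of $A^c$ through two inductions in order to compare $A^c$ with these operators. For \eqref{eqB}, the decomposition \eqref{eqA} is transferred to the symbols and used to identify the polynomial attached to $c$ as a composition.

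In this paper we replace all of these steps by one computation. Deleting the rows and columns in $m\Z$ cuts $A^c$ into copies of a single finite matrix $J$, and the corresponding Schur complement of $\lambda - A^c$ turns out to be
\[\frac{p(\lambda) - A^b}{\det(\lambda - J)}.\]
With the denominator cleared, this yields both \eqref{eqA} and \eqref{eqB}, for every $b$. In particular,
\[p^{-1}(\Sigma) \subset \Sigma \quad \text{for all } p \in S.\]
For $p(\lambda) = \lambda^2$ this is in \cite{ChaDa}. For general $p \in S$, \cite{Ha} obtains only $\Sigma \subset p(\Sigma)$, and we have not found the stronger inclusion in the literature.

The tools are not new. The set $S$ and the sequence $c$ are Hagger's, and determinant formulas like those in Lemma \ref{lem1} underlie the description of $S$ in \cite{ChaHa}. Eliminating sites by a Schur complement is the standard method of spectral decimation (see e.g.\ \cite{MaTe}). Peherstorfer, Volberg and Yuditskii \cite[Section 2]{PeVoYu} use the same block decomposition for self-adjoint Jacobi matrices, and also pass from a resolvent identity to polynomial identities. For $m = 2$ our argument is close to \cite[Sections 2 and 3]{ChaDa}, from which we take the null sequence of $A^b$ that is truncated in the proof of Theorem \ref{thm2}. Our contribution is the observation that this method applies to every $p \in S$, including at the eigenvalues of $J$, where the Schur complement does not exist.

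We first compute the four corner entries and the Schur complement. The two theorems then follow, with no appeal to earlier results on these operators.

\section{Symmetries}

Let $m \geq 2$ and $k \in \set{\pm 1}^m$. Denote by $D_{i,j}(\lambda)$ the principal minor of
\[\begin{pmatrix} \lambda & -1 & & \\ -k_1 & \ddots & \ddots & \\ & \ddots & \ddots & -1 \\ & & -k_{m-1} & \lambda \end{pmatrix} \in \C^{m \times m}\]
formed by the rows and columns $i, \ldots, j$. Empty minors are equal to $1$. The polynomial attached to $k$ in \cite{Ha} is
\[p_k := D_{1,m} - k_mD_{2,m-1}.\]

\begin{defn} \label{defS}
We call $k = (k_1, \ldots, k_{m-2},-1,1)$ admissible if $p_k = p_{\hat{k}}$ for $\hat{k} := (k_1, \ldots, k_{m-2},1,-1)$. The set $S$ consists of the polynomials $p_k$ of all admissible $k$ of all lengths $m \geq 2$.
\end{defn}

From now on $k$ is admissible and $p := p_k$. Let $J$ be the tridiagonal matrix of order $m-1$ with zero diagonal, ones on the superdiagonal and $k_1, \ldots, k_{m-2}$ on the subdiagonal. Put
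\[q(\lambda) := \det(\lambda - J) = D_{1,m-1}(\lambda), \qquad g(\lambda) := \adj(\lambda - J), \qquad \kappa := k_1 \cdots k_{m-2},\]
where $\adj$ denotes the adjugate. For $m = 2$ this means $J = 0$, $q(\lambda) = \lambda$ and $g = \kappa = 1$.

\begin{lem} \label{lem1}
We have $p(\lambda) = \lambda q(\lambda)$, and the corner entries of $g$ satisfy
\[g_{1,1} = g_{m-1,m-1} =: d, \qquad g_{1,m-1} = 1, \qquad g_{m-1,1} = \kappa.\]
\end{lem}

\begin{proof}
By definition of the adjugate, $g_{1,1} = D_{2,m-1}$ and $g_{m-1,m-1} = D_{1,m-2}$. Expanding $D_{1,m}$ along its last row therefore gives
\[p_k = \lambda q - k_{m-1}g_{m-1,m-1} - k_mg_{1,1}.\]
As $q$ and $g$ do not involve $k_{m-1}$ or $k_m$, the polynomials $p_k$ and $p_{\hat{k}}$ are $\lambda q \pm (g_{m-1,m-1} - g_{1,1})$. They are equal, so the bracket vanishes. The entries $g_{1,m-1}$ and $g_{m-1,1}$ are $(-1)^m$ times the determinants of triangular matrices of order $m-2$, with diagonals $(-1, \ldots, -1)$ and $(-k_1, \ldots, -k_{m-2})$, respectively.
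\end{proof}

Now let $b \in \set{\pm 1}^{\Z}$ be arbitrary. As in \cite{Ha}, define $c \in \set{\pm 1}^{\Z}$ by $c_0 = 1$ and, for all $r \in \Z$,
\begin{equation} \label{eqc}
c_{rm+j} = k_{j-1} \quad (2 \leq j \leq m-1), \qquad c_{rm} + c_{rm+1} = 0, \qquad \kappa\, c_{(r-1)m+1}c_{rm} = b_r.
\end{equation}
These conditions give $c_{rm} = -\kappa b_rc_{(r-1)m}$ and determine $c$ uniquely. If $b$ is $n$-periodic, then the product of $2n$ consecutive factors $-\kappa b_r$ is $1$, so that $c$ is $2nm$-periodic.

We split $x \in \ell^2(\Z)$ into its parts $u \in \ell^2(\Z \setminus m\Z) \cong \ell^2(\Z,\C^{m-1})$ and $y \in \ell^2(m\Z) \cong \ell^2(\Z)$, given by
\[u_r := (x_{rm+1}, \ldots, x_{rm+m-1})^T, \qquad y_r := x_{rm},\]
and write $Px := y$. With $e_1, \ldots, e_{m-1}$ the standard basis of $\C^{m-1}$, we then have
\[A^c = \begin{pmatrix} H & V \\ U & 0 \end{pmatrix}, \qquad \text{where} \qquad
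\begin{aligned}
(Hu)_r &= Ju_r,\\
(Vy)_r &= c_{rm+1}y_re_1 + y_{r+1}e_{m-1},\\
(Uu)_r &= c_{rm}e_{m-1}^Tu_{r-1} + e_1^Tu_r.
\end{aligned}\]
Let $G(\lambda)$ be the operator that multiplies each $u_r$ by $g(\lambda)$, so that
\begin{equation} \label{eqadj}
(\lambda - H)G(\lambda) = G(\lambda)(\lambda - H) = q(\lambda)I.
\end{equation}
The next proposition is the Schur complement formula from the introduction, without its denominator.

\begin{prop} \label{prop1}
Let $E(\lambda) := \begin{pmatrix} G(\lambda)V \\ q(\lambda)I \end{pmatrix}$ and $F(\lambda) := \begin{pmatrix} UG(\lambda) & q(\lambda)I \end{pmatrix}$. Then, for all $\lambda \in \C$,
\begin{equation} \label{eqkey}
(\lambda - A^c)E(\lambda) = P^*(p(\lambda) - A^b) \qquad \text{and} \qquad F(\lambda)(\lambda - A^c) = (p(\lambda) - A^b)P.
\end{equation}
\end{prop}

\begin{proof}
Let $y \in \ell^2(\Z)$ and $u := G(\lambda)Vy$. By Lemma \ref{lem1},
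\begin{equation} \label{eqends}
e_1^Tu_r = c_{rm+1}d(\lambda)y_r + y_{r+1}, \qquad e_{m-1}^Tu_{r-1} = \kappa\, c_{(r-1)m+1}y_{r-1} + d(\lambda)y_r.
\end{equation}
Hence, by \eqref{eqc},
\[(Uu)_r = \kappa\, c_{(r-1)m+1}c_{rm}y_{r-1} + (c_{rm} + c_{rm+1})d(\lambda)y_r + y_{r+1} = b_ry_{r-1} + y_{r+1}.\]
This says that $UG(\lambda)V = A^b$. Now multiply out the two left-hand sides of \eqref{eqkey}. In each of them the first component vanishes by \eqref{eqadj}, and the second is $\lambda q(\lambda) - UG(\lambda)V = p(\lambda) - A^b$.
\end{proof}

The first theorem follows by putting $A^c$ in place of $\lambda$, as in the textbook proof of the Cayley-Hamilton theorem.

\begin{thm} \label{thm1}
Let $k$ be admissible, $b \in \set{\pm 1}^{\Z}$ and $c$ as in \eqref{eqc}. Then there is a bounded operator $B$ such that $p(A^c) \cong B \oplus A^b$ with respect to $\ell^2(\Z \setminus m\Z) \oplus \ell^2(m\Z)$. Consequently, $\spec(A^b) \subset \spec(p(A^c))$.
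\end{thm}

\begin{proof}
Both identities in \eqref{eqkey} are identities of polynomials in $\lambda$ with operator coefficients. Apply the linear map $\sum_j \lambda^jC_j \mapsto \sum_j (A^c)^jC_j$ to the first one. It sends every term $(\lambda - A^c)\lambda^jC$ to $0$, so we obtain $0 = p(A^c)P^* - P^*A^b$. In the same way, applying $\sum_j \lambda^jC_j \mapsto \sum_j C_j(A^c)^j$ to the second one gives $0 = Pp(A^c) - A^bP$. Thus both off-diagonal blocks of $p(A^c)$ vanish and its lower right block is $A^b$.
\end{proof}

The second theorem is \cite[Theorem 10]{Ha} without the assumption that $b$ is periodic.

\begin{thm} \label{thm2}
Let $k$ be admissible, $b \in \set{\pm 1}^{\Z}$ and $c$ as in \eqref{eqc}. Then, for all $\lambda \in \C$,
\[\lambda \in \spec(A^c) \Longleftrightarrow p(\lambda) \in \spec(A^b).\]
\end{thm}

\begin{proof}
Suppose first that $q(\lambda) \neq 0$. By \eqref{eqkey},
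\[(\lambda - A^c)\begin{pmatrix} I & G(\lambda)V \\ 0 & q(\lambda)I \end{pmatrix} = \begin{pmatrix} \lambda - H & 0 \\ -U & p(\lambda) - A^b \end{pmatrix}.\]
The second factor on the left is invertible, and so is $\lambda - H$ by \eqref{eqadj}. Hence $\lambda - A^c$ is invertible if and only if $p(\lambda) - A^b$ is.

Now suppose that $q(\lambda) = 0$, so that $p(\lambda) = 0$. We show that both sides of the equivalence are true. For $N \in \N$ let $y$ be the sequence supported on $\set{2, 4, \ldots, 2N}$ with $y_2 = 1$ and $y_{r+1} = -b_ry_{r-1}$ for $r = 3, 5, \ldots, 2N-1$. The only non-zero entries of $A^by$ are those at $1$ and $2N+1$, and thus
\[\norm{y} = \sqrt{N}, \qquad \norm{A^by} = \sqrt{2}.\]
Put $x := E(\lambda)y$. The first formula in \eqref{eqends} shows that $x_{rm+1} = y_{r+1}$ for odd $r$. Together with \eqref{eqkey} this gives
\[\norm{x} \geq \sqrt{N}, \qquad \norm{(\lambda - A^c)x} = \norm{A^by} = \sqrt{2}.\]
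Since $N$ is arbitrary, neither $A^b$ nor $\lambda - A^c$ is bounded below.
\end{proof}

\begin{cor} \label{cor1}
Let $p \in S$ and let $X$ be one of the sets $\pi_\infty$, $\clos(\pi_\infty)$ and $\Sigma$. Then $p^{-1}(X) \subset X$.
\end{cor}

\begin{proof}
For $\Sigma$ and $\pi_\infty$ this is Theorem \ref{thm2}, because $c$ is periodic whenever $b$ is. A non-constant polynomial is an open map, so $p^{-1}(\clos(\pi_\infty)) \subset \clos(p^{-1}(\pi_\infty)) \subset \clos(\pi_\infty)$.
\end{proof}

\begin{rem}
Combining Corollary \ref{cor1} with the inclusion $\D \subset \clos(\pi_\infty)$ from \cite{ChaDa}, we recover the lower bounds of \cite{Ha}:
\[(p_1 \circ \ldots \circ p_n)^{-1}(\D) \subset \clos(\pi_\infty) \subset \Sigma \quad \text{for all } p_1, \ldots, p_n \in S.\]
These are the inclusions from which the Julia sets in $\Sigma$ are obtained in \cite[Remark 12]{Ha}.
\end{rem}

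\end{document}
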